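\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\PG}{\mathbf{PermGpd}}
\newcommand{\PC}{\mathbf{PermCat}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Spc}{\mathrm{Sp}_{\ge 0}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Si}{\Sigma^\infty_+}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\ext}[1]{\langle #1\rangle}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tel}{Tel}
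\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}

\title{Permutative Groupoids Form a Model Category for Connective Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stable homotopy type, permutative groupoid, model category, $K$-theory}

\begin{document}

\begin{abstract}
Picard groupoids model stable one-types. We show that, once objects are not
required to be invertible, permutative groupoids and strict functors form a
Quillen model category for all connective spectra, and for stable $n$-types for
every $n$. Cofibers and Postnikov invariants are then computed by ordinary
pushouts of groupoids. The main step is an excision theorem in $K$-theory. We
also lift Thomason's model structure on categories to the algebras over any
reduced $\Sigma$-free operad, and deduce that permutative categories form a
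model category for connective spectra as well.
\end{abstract}

\maketitle

\section*{Introduction}

A Picard groupoid is a symmetric monoidal groupoid whose objects have tensor
inverses. Such groupoids classify spectra with homotopy in degrees $0$ and $1$.
Johnson and Osorno \cite{JO} showed that one can also do homotopy theory inside
this algebra, by giving models for the truncated sphere, for cofibers and for
the Postnikov invariant. The cofiber of a map of stable one-types is a stable
two-type, so their cokernel is a bicategory. To continue in this way one must
raise the categorical dimension at every step. Gurski, Johnson and Osorno
\cite{GJO} treat stable two-types, and Moser, Ozornova, Paoli, Sarazola and
Verdugo \cite{MOPSV} treat all $n$ using Tamsamani $n$-groupoids.

Another approach stays in dimension one, gives up invertibility, and recovers
the spectrum by $K$-theory. Thomason \cite{Tho95} proved that symmetric monoidal
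categories, localized at the stable equivalences, give the homotopy category of
connective spectra. See also Mandell \cite{Man} and Calle--Chan--P\'eroux
\cite{CCP}, and see Fiedorowicz--Stelzer--Vogt \cite{FSV} for algebras over
other operads. These theorems identify a localization. A Quillen model structure
would give more: maps of spectra would be single strict functors, and homotopy
colimits would be colimits of categories.

Such structures are known for stable one-types, by work of Garz\'on--Miranda
\cite{GM} and Sharma \cite{Sha}. For all connective spectra the closest result
is due to Fuentes-Keuthan \cite{FK}. He constructs a model structure on a full
subcategory of based multicategories, and deduces that symmetric monoidal
groupoids suffice to model connective spectra. We know of no earlier model
structure for the stable equivalences on permutative categories or groupoids
themselves. There is an obstacle in each case. Thomason's model structure on
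$\Cat$ \cite{Tho80} is not monoidal \cite{Rap}, so the general lifting theorems
for operads do not apply. For groupoids, a pushout sees only the one-type of the
homotopy pushout, and this usually has the wrong $K$-theory.

We construct both model structures. Write $\PG$ and $\PC$ for the categories of
small permutative groupoids and small permutative categories, with strict
symmetric monoidal functors. The following combines Theorems~\ref{thm:model},
\ref{thm:equiv} and~\ref{thm:permcat} with Corollaries~\ref{cor:coker}
and~\ref{cor:post}.

\begin{thmA}
Let $0\le n\le\infty$.
\begin{enumerate}
\item Each of $\PG$ and $\PC$ has a left proper combinatorial model structure
  whose weak equivalences are the functors inducing isomorphisms on $K_i$ for
  $i\le n$. The cofibrations do not depend on $n$.
\item In both cases $K$-theory identifies the underlying $\infty$-category with
  that of stable $n$-types, which for $n=\infty$ means all connective spectra.
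\item Every map $f\colon C\to D$ in $\PG$ has a functorial cokernel
  $D\to\Coker(f)$ in $\PG$ for which
  \[
  KC\to KD\to K\Coker(f)
  \]
  is a cofiber sequence. Every Postnikov invariant is modeled by a strict
  quotient of permutative groupoids.
\end{enumerate}
\end{thmA}

The groupoid case rests on finding pushouts that $K$-theory preserves. Freely
making two objects isomorphic does not have this property. Freely making them
\emph{stably} isomorphic does, with no hypothesis on the groupoid. This is
Theorem~\ref{thm:excision}.

\begin{thmB}
Let $G$ be a group and let $u,v$ be objects with $G$-action in a permutative
groupoid $A$. Form $A\ext{u,v}$ by freely adjoining an object $z$ with
$G$-action and an equivariant isomorphism $u\oplus z\cong v\oplus z$. Then
\[
K(A\ext{u,v})\simeq\cofib\bigl(u-v\colon\Si BG\to KA\bigr)\vee\Si BG.
\]
\end{thmB}

The case of categories follows from a general lifting theorem,
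Theorem~\ref{thm:operad}. An operad $\sO$ in $\Cat$ is \emph{reduced} if
$\sO(0)$ is a point, and \emph{$\Sigma$-free} if $\Sigma_k$ acts freely on the
objects of $\sO(k)$ for all $k$.

\begin{thmC}
Let $\sO$ be a reduced $\Sigma$-free operad in $\Cat$. Thomason's model
structure lifts to the category of $\sO$-algebras, and the result is Quillen
equivalent to simplicial algebras over the nerve of $\sO$.
\end{thmC}

This applies to strict monoidal, braided strict monoidal and permutative
categories, and to the iterated monoidal categories of \cite{BFSV}, which model
$E_k$-spaces. The new assertion in Theorem~C is that the model structure exists.
The comparison of homotopy categories is quoted from \cite{FSV}. Thomason's
structure has been extended in a different direction, to strict higher
categories, in \cite{AM} and \cite{OAI}.

We do not claim that any of these model structures is monoidal. In $\PG$ the
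generating cofibrations are explicit, but we describe the fibrations only by
their lifting property.

\section{Stable equivalences}\label{sec:stable}

We use $\infty$-categories as in \cite{HTT,HA}, and identify groupoids with
one-types, not necessarily connected. Let $\CMon$ be the $\infty$-category of
commutative monoids in spaces, written additively. Finite products in $\CMon$
are also coproducts. The one-types in $\CMon$ form the $(2,1)$-category of
symmetric monoidal groupoids, strong symmetric monoidal functors and monoidal
isomorphisms. Their inclusion has a left adjoint $\tau$, given by the
fundamental groupoid.

The functor $\Oi\colon\Spc\to\CMon$ from connective spectra is fully faithful
and has a left adjoint $K$; see \cite{GGN}. The $K$-theory of a permutative
category is the value of $K$ on its classifying space, and $K_i=\pi_iK$. The
free commutative monoid on a space $X$ is
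\[
FX=\coprod_k (X^k)_{h\Sigma_k},
\]
and $KFX\simeq\Si X$. When $X$ is a groupoid, $FX$ is modeled by the free
permutative groupoid on $X$, for which we use the same notation.

\begin{defn}
A \emph{stable $n$-type} is a connective spectrum with no homotopy above degree
$n$. A map in $\CMon$, $\PG$ or $\PC$ is a \emph{$K_{\le n}$-equivalence} if it
induces isomorphisms on $K_i$ for $i\le n$. For $n=\infty$ we call it a
\emph{stable equivalence}.
\end{defn}

\begin{defn}
A \emph{$G$-object} of $M\in\CMon$ is a map $BG\to M$. In a groupoid this is an
object with an action of the group $G$. Let $\sG$ be a set of representatives
for the isomorphism classes of finitely presented groups.
\end{defn}

We need two classical results. The group completion theorem \cite{MS} says that
$H_*(M)[(\pi_0M)^{-1}]\cong H_*(\Oi KM)$. Put $\pi^s_*(X)=\pi_*(\Si X)$. A
homology isomorphism of connective spectra is an equivalence, so also
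\begin{equation}\label{eq:gc}
\pi^s_*(M)[(\pi_0M)^{-1}]\cong\pi^s_*(\Oi KM).
\end{equation}
The Kan--Thurston theorem \cite{KT} gives, naturally in a connected based space
$X$, a group $\Pi_X$ and a homology isomorphism $B\Pi_X\to X$. This map is
therefore an isomorphism on $\pi^s_*$.

The following criterion uses Quillen's idea of studying $K$-groups through
representations of discrete groups.

\begin{prop}\label{prop:criterion}
A map $p\colon M\to M'$ in $\CMon$ is a stable equivalence if the following hold
for every $G\in\sG$.
\begin{enumerate}
\item[(a)] Every $G$-object of $M'$ is homotopic to the image of a $G$-object of
  $M$.
\item[(b)] If $u,v$ are $G$-objects of $M$ with $pu\simeq pv$, then
  $u+z\simeq v+z$ for some $G$-object $z$ of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions for the trivial group show that $p$ is bijective on $K_0$. Fix
$i\ge1$. Let $\kappa\colon\pi^s_i(M)\to K_iM$ be the natural map induced by
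$\Si M\to\Si\Oi KM\to KM$.

Let $\alpha\in K_iM$. Represent it by a map $S^i\to\Oi KM$, and translate this
map to the component $x\in K_0M$. Let $h_x(\alpha)\in\pi^s_i(\Oi KM)$ be the
image of the reduced fundamental class of $S^i$. We have
$h_{x+y}(\alpha)=h_x(\alpha)\cdot[y]$ and $h_x(0)=0$, and the counit
$\Si\Oi KM\to KM$ sends $h_x(\alpha)$ to $\alpha$.

By \eqref{eq:gc}, for some $m\in\pi_0M$ the class $h_m(\alpha)$ is the image of
a class $\gamma\in\pi^s_i(M)$. Thus $\kappa\gamma=\alpha$. We may assume that
$\gamma$ is supported on a single component $X$ of $M$. Indeed, we can discard
the summands of $\gamma$ lying over other elements of $K_0M$, and then translate
by an element of $\pi_0M$ that makes the finitely many remaining components
equal.

Now $\pi^s_i(X)\cong\pi^s_i(B\Pi_X)$, and $\Pi_X$ is a filtered colimit of
finitely presented groups. Hence there are $G\in\sG$, a homomorphism
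$G\to\Pi_X$ and a class $\delta\in\pi^s_i(BG)$ such that the resulting
$G$-object $u$ satisfies $u_*\delta=\gamma$. In particular
$\alpha=\kappa u_*\delta$. Applying this to $M'$ in place of $M$, and using (a),
we see that $p$ is surjective on $K_i$.

Suppose that $p_*\alpha=0$. By \eqref{eq:gc} we have $p_*\gamma\cdot[d]=0$ for
some $d\in\pi_0M'$. Lift $d$ to $\pi_0M$ and translate $\gamma$ by the lift.
Thus we may assume $p_*\gamma=0$ before choosing $G$, $u$ and $\delta$. Let $X'$
be the component of $M'$ containing $p(X)$. Then $\delta$ maps to zero in
$\pi^s_i(B\Pi_{X'})$. It follows that $G\to\Pi_{X'}$ factors through a
homomorphism $j\colon G\to G'$ with $G'\in\sG$ and $j_*\delta=0$.

By (a), the map $BG'\to B\Pi_{X'}\to M'$ lifts up to homotopy to a $G'$-object
$w$ of $M$. Then $pu\simeq pwj$. By (b), $u$ and $wj$ have the same image in the
group $[BG,\Oi KM]$. Therefore
$\alpha=\kappa u_*\delta=\kappa w_*j_*\delta=0$.
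\end{proof}

\section{Strictification}\label{sec:strict}

The category $\PG$ is locally finitely presentable, and the trivial groupoid $0$
is a zero object. Filtered colimits in $\PG$ are formed on underlying groupoids,
where they are homotopy colimits, so $K$ preserves them. In this section we
check that two other strict colimits agree with their weak versions. The
arguments are standard coherence arguments.

\begin{lem}\label{lem:coprod}
For $A,B$ in $\PC$, the canonical functor $A\amalg B\to A\times B$ is an
equivalence of categories. The same holds in $\PG$.
\end{lem}

\begin{proof}
Let $\mu\colon\ob A*\ob B\to\ob A\times\ob B$ be the canonical surjection from
the free product of monoids. Let $Q$ have object monoid $\ob A*\ob B$, and let a
morphism $w\to w'$ be a morphism $\mu w\to\mu w'$ in $A\times B$. Then $Q$ is
permutative, it is equivalent to $A\times B$, and it receives strict functors
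from $A$ and $B$. We show that $Q$ is the coproduct.

Strict functors $f\colon A\to D$ and $g\colon B\to D$ determine a monoid map $h$
on the objects of $Q$. For a word $w$ with $\mu w=(a,b)$, let
\[
\sigma_w\colon h(w)\to f(a)\oplus g(b)
\]
be the shuffle that moves the letters from $A$ to the left. It does not change
when we merge adjacent letters from one factor or delete a unit, so it depends
only on the object $w$. Put
\[
h(\alpha,\beta)=\sigma_{w'}^{-1}\circ(f\alpha\oplus g\beta)\circ\sigma_w .
\]
Naturality and coherence of the symmetry show that $h$ is a strict symmetric
monoidal functor extending $f$ and $g$. It is the only one, since every morphism
of $Q$ is a composite of shuffles and a sum $\alpha\oplus\beta$. If $A$ and $B$
are groupoids, so is $Q$.
\end{proof}

\begin{lem}\label{lem:insert}
Let $s,s'$ be $G$-objects of $A\in\PG$. The object of $\PG$ obtained by freely
adjoining an equivariant isomorphism $t\colon s\to s'$ has the corresponding
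universal property in the $(2,1)$-category of symmetric monoidal groupoids.
\end{lem}

\begin{proof}
Let $j\colon A\to Q$ be the universal such functor in the $(2,1)$-category. It
is essentially surjective, since $\pi_0Q$ is a quotient of $\pi_0A$. Let $Q'$
have the objects of $A$, with $Q'(a,b)=Q(ja,jb)$. Define sums of morphisms by
conjugating with the constraints of $j$. Then $Q'$ is permutative and equivalent
to $Q$, and $A\to Q'$ is strict. It suffices to show that $Q'$ has the strict
universal property.

Let $f\colon A\to D$ be strict and let $t'\colon fs\to fs'$ be equivariant.
There are a strong functor $g\colon Q'\to D$ and a monoidal isomorphism
$\lambda\colon g|_A\to f$ carrying $g(t)$ to $t'$. The isomorphism $\lambda$ has
a component at every object of $Q'$. Conjugating $g$ by these components gives
an extension of $f$ that sends $t$ to $t'$. Its constraints are those of $f$, so
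it is strict. Two such extensions are related by a monoidal isomorphism that is
the identity on $A$, and hence they are equal.
\end{proof}

\begin{defn}
Let $u,v$ be $G$-objects of $A\in\PG$. Let $A\ext{u,v}$ be the object of $\PG$
obtained from $A$ by freely adjoining a $G$-object $z$ and an equivariant
isomorphism $t\colon u\oplus z\to v\oplus z$. Let $P(A;u,v)$ be the object of
$\CMon$ obtained from $A$ by freely adjoining a map $z$ from $BG$ and a homotopy
$u+z\simeq v+z$.
\end{defn}

Lemma~\ref{lem:coprod} for $A\amalg F(BG)$, followed by Lemma~\ref{lem:insert},
gives the comparison we need.

\begin{cor}\label{cor:trunc}
The canonical map $\tau P(A;u,v)\to A\ext{u,v}$ is an equivalence.
\end{cor}

\section{Excision}\label{sec:excision}

The space $P(A;u,v)$ is usually not a one-type. We show that its higher homotopy
groups disappear on stabilization.

\begin{thm}\label{thm:excision}
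For every group $G$, every $A\in\PG$ and all $G$-objects $u,v$ of $A$, the map
$P(A;u,v)\to A\ext{u,v}$ is a stable equivalence. Consequently
\[
K(A\ext{u,v})\simeq\cofib\bigl(u-v\colon\Si BG\to KA\bigr)\vee\Si BG.
\]
\end{thm}

We give the proof after Lemma~\ref{lem:aspherical}. Consider $A$-modules in
spaces. They have a symmetric monoidal product $\otimes_A$ that preserves
colimits in each variable. Commutative algebras for this product are commutative
monoids under $A$, and the free one on a module $Y$ is
$\coprod_k(Y^{\otimes_Ak})_{h\Sigma_k}$ \cite[\S\S3.1.3, 3.4.1, 4.5.2]{HA}.

Let $L$ be the coequalizer of the two endomorphisms of the free module
$A\times BG$ given by
\[
(a,\xi)\mapsto(a+u(\xi),\xi),\qquad (a,\xi)\mapsto(a+v(\xi),\xi).
\]
A module map $L\to Y$ is a map $z\colon BG\to Y$ together with a homotopy
$u+z\simeq v+z$. Comparing universal properties, we get
\begin{equation}\label{eq:sym}
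P(A;u,v)\simeq\coprod_{k\ge0}(L^{\otimes_Ak})_{h\Sigma_k}.
\end{equation}

Let $u_0,v_0$ be the underlying objects of $u,v$, and put $m=u_0+v_0$. For a
module $Y$ define
\[
\Tel Y=\operatorname{colim}\bigl(Y\xrightarrow{+m}Y\xrightarrow{+m}\cdots\bigr)
\simeq(\Tel A)\otimes_AY .
\]
This is again a module, and $\Tel$ preserves colimits.

\begin{lem}\label{lem:injective}
For any module $Y$, the translations of $\Tel Y$ by $u_0$ and by $v_0$ are
injective on $\pi_1$ at every base point.
\end{lem}

\begin{proof}
Up to free homotopy, a loop in $\Tel Y$ comes from a loop $\ell$ in some copy of
$Y$. If its translate by $u_0$ is null in $\Tel Y$, then $\ell+u_0+jm$ is null
in $Y$ for some $j$. Translating by $v_0$ shows that $\ell+(j+1)m$ is null in
$Y$. Hence $\ell$ is null in $\Tel Y$. The argument for $v_0$ is the same.
\end{proof}

\begin{lem}\label{lem:aspherical}
If $\Tel Y$ is a one-type, then so is $\Tel(Y\otimes_AL)$.
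\end{lem}

\begin{proof}
The space $\Tel(Y\otimes_AL)\simeq(\Tel Y)\otimes_AL$ is the homotopy
coequalizer of two self-maps of the one-type $\Tel Y\times BG$. Both maps lie
over the identity of $BG$, and on the fiber they are the translations by $u_0$
and $v_0$. By Lemma~\ref{lem:injective}, both are injective on $\pi_1$ at every
base point. The coequalizer is therefore the realization of a graph of groups
with injective edge maps. Every component of such a space is aspherical, by a
theorem going back to Whitehead \cite[Theorem 1B.11]{Hat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excision}]
Write $P=P(A;u,v)$. Since $A$ is a one-type, so is $\Tel A$. By
Lemma~\ref{lem:aspherical} and induction, each $\Tel(L^{\otimes_Ak})$ is a
one-type. Homotopy orbits of a one-type under a discrete group form a one-type.
Hence $\Tel P$ is a one-type by \eqref{eq:sym}.

The map $\Tel P\to\Tel\tau P$ is an isomorphism on $\pi_0$ and $\pi_1$, so it is
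an equivalence. Thus
\[
H_*(P)[m^{-1}]\cong H_*(\tau P)[m^{-1}].
\]
Invert the remaining elements of $\pi_0P=\pi_0\tau P$. By the group completion
theorem, $\Oi KP\to\Oi K\tau P$ is a homology isomorphism. It is a map of
infinite loop spaces, so it is an equivalence. Corollary~\ref{cor:trunc} now
gives the first assertion.

Finally, $P$ is the coequalizer in $\CMon$ of two maps
$F(BG)\to A\times F(BG)$, and $K$ preserves colimits. So $KP$ is the cofiber of
their difference, which is $(u-v,0)\colon\Si BG\to KA\vee\Si BG$.
\end{proof}

\begin{rmk}
The object $z$ cannot be omitted. Adjoining an automorphism of the unit to the
trivial groupoid gives $B\mathbb Z$, whose $K$-theory is $\Sigma H\mathbb Z$.
The same construction in $\CMon$ has $K$-theory $\Sigma^\infty S^1$.

Stabilization cannot be omitted either. Take $A$ to be the discrete monoid
$\mathbb N$, with $G$ trivial and $u=v=1$. The components of $L^{\otimes_Ak}$
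are then the skeleta of the $k$-torus, and the $r$-skeleton is not aspherical
when $2\le r<k$.
\end{rmk}

\section{The model category of permutative groupoids}\label{sec:model}

\begin{defn}
For a group $G$, let $x,y$ be the two generating $G$-objects of
$F(BG\amalg BG)$, and put $H_G=F(BG\amalg BG)\ext{x,y}$. The \emph{generating
cofibrations} of $\PG$ are
\[
0\to F(BG)\quad\text{and}\quad F(BG\amalg BG)\to H_G,\qquad G\in\sG .
\]
A \emph{cofibration} is a retract of a transfinite composite of pushouts of
these maps.
\end{defn}

The pushouts of the generating cofibrations are the maps $A\to A\amalg F(BG)$
and $A\to A\ext{u,v}$. We call them cells of the first and second kind.

\begin{prop}\label{prop:pushouts}
The functor $K\colon\PG\to\Spc$ preserves pushouts along cofibrations.
\end{prop}

\begin{proof}
Consider the class of maps along which $K$ preserves all pushouts. It is closed
under retracts. It is closed under pushouts and composition by the pasting law,
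and under transfinite composition because $K$ preserves filtered colimits. It
contains $0\to F(BG)$ by Lemma~\ref{lem:coprod}.

For the other generating cofibrations, $P(A;u,v)$ is the pushout in $\CMon$ of
\[
A\xleftarrow{(u,v)}F(BG\amalg BG)\longrightarrow P(F(BG\amalg BG);x,y).
\]
By Theorem~\ref{thm:excision}, this pushout square maps to the corresponding
square in $\PG$ by stable equivalences.
\end{proof}

We use Smith's theorem in the following form
\cite[Corollary A.2.6.12, Proposition A.2.6.13]{HTT}. Let $\Phi$ be a functor
between locally presentable categories that preserves filtered colimits. Let
$\mathscr W$ be the class of maps inverted by $\Phi$, and let $I$ be a set of
maps in its source. Assume the following.
\begin{enumerate}
\item The class $\mathscr W$ is stable under cobase change along pushouts of
  maps in $I$.
\item Every map with the right lifting property for $I$ lies in $\mathscr W$.
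\end{enumerate}
Then there is a left proper combinatorial model structure with weak equivalences
$\mathscr W$ and generating cofibrations $I$.

\begin{thm}\label{thm:model}
For $0\le n\le\infty$, the cofibrations and the $K_{\le n}$-equivalences
determine a left proper combinatorial model structure on $\PG$.
\end{thm}

\begin{proof}
Take $\Phi=(K_i)_{i\le n}$, with values in graded abelian groups. Condition (i)
follows from Proposition~\ref{prop:pushouts}, because the truncation functor
from connective spectra to stable $n$-types preserves pushouts.

For (ii), let $p\colon C\to D$ have the right lifting property. We verify the
hypotheses of Proposition~\ref{prop:criterion}. Lifting against $0\to F(BG)$
gives (a). For (b), let $u,v$ be $G$-objects of $C$ with an equivariant
isomorphism $t'\colon pu\to pv$. Define $H_G\to D$ by
\[
x\mapsto pu,\qquad y\mapsto pv,\qquad z\mapsto0,\qquad t\mapsto t'.
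\]
A lift $H_G\to C$ extending $(u,v)$ provides a $G$-object $z$ of $C$ and an
equivariant isomorphism $u\oplus z\cong v\oplus z$. Hence $p$ is a stable
equivalence.
\end{proof}

We next identify the homotopy theory of this model category.

\begin{lem}\label{lem:approx}
Let $C\in\PG$, and let $\varphi\colon KC\to E$ be a map of connective spectra.
There are a cofibration $C\to C'$ and an equivalence $KC'\to E$ extending
$\varphi$.
\end{lem}

\begin{proof}
Regard $\varphi$ as a map $C\to\Oi E$ in $\CMon$. It extends over a cell of the
first kind by any prescribed $G$-object of $\Oi E$. If
$\varphi u\simeq\varphi v$, then $\varphi$ extends to $P(C;u,v)$ with
$z\mapsto0$. By Theorem~\ref{thm:excision} it then extends to $C\ext{u,v}$.
Successive extensions pass to transfinite composites, since $K$ preserves
filtered colimits.

Put $C_0=C$. Given $\varphi\colon C_j\to\Oi E$, form $C_{j+1}$ by attaching the
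following cells one at a time, for all $G\in\sG$, and extend $\varphi$ as above.
Attach a cell of the first kind for each homotopy class of $G$-objects of
$\Oi E$. Attach a cell of the second kind for each pair of $G$-objects $u,v$ of
$C_j$ with $\varphi u\simeq\varphi v$.

Let $C'$ be the colimit of the $C_j$. Since the groups in $\sG$ are finitely
presented, every $G$-object of $C'$ comes from some $C_j$. Hence $C'\to\Oi E$
satisfies (a) and (b) of Proposition~\ref{prop:criterion}, and
$KC'\to K\Oi E\simeq E$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:equiv}
For $0\le n\le\infty$, the $n$-truncation of $K$ induces an equivalence from the
underlying $\infty$-category of the model structure of Theorem~\ref{thm:model}
to the $\infty$-category of stable $n$-types.
\end{thm}

\begin{proof}
The case of finite $n$ follows from the case $n=\infty$ by localizing further.
So let $n=\infty$, and let $\sP$ be the underlying $\infty$-category. It is
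presentable, and the induced functor $K\colon\sP\to\Spc$ is conservative.

Pushouts in $\sP$ are computed by pushouts along cofibrations between cofibrant
objects. Coproducts are computed by coproducts of cofibrant objects. The functor
$K$ preserves the former by Proposition~\ref{prop:pushouts}. It preserves the
latter by Lemma~\ref{lem:coprod} and passage to filtered colimits. Therefore $K$
preserves all colimits and has a right adjoint $R$.

Let $e\colon KRE\to E$ be the counit. Lemma~\ref{lem:approx} gives a map
$i\colon RE\to C'$ and an equivalence $e'\colon KC'\to E$ with
$e'\circ Ki\simeq e$. Let $r\colon C'\to RE$ be adjoint to $e'$, so that
$e\circ Kr\simeq e'$. The composite $ri$ is adjoint to $e$, and hence is
homotopic to the identity. It follows that $Kr\circ(e')^{-1}$ is a two-sided
inverse of $e$. Since $K$ is conservative, the triangle identity shows that the
unit is also an equivalence.
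\end{proof}

\begin{rmk}
General facts about combinatorial model categories now apply. For $n=\infty$,
the category $\PG$ is connected by a zigzag of Quillen equivalences to any
combinatorial model for connective spectra; see \cite{Dug} and
\cite[\S A.3.7]{HTT}. If $C$ is cofibrant and $D$ is fibrant, every map
$KC\to KD$ is induced by one strict functor. Every homotopy coherent diagram of
connective spectra indexed by a small category is the $K$-theory of a strictly
commuting diagram in $\PG$ \cite[Proposition 1.3.4.25]{HA}.
\end{rmk}

\subsection{Cokernels and Postnikov invariants}

\begin{defn}
Factor $C\to0$ functorially as a cofibration $C\to\widehat C$ followed by a
stable equivalence. The \emph{cokernel} of a map $f\colon C\to D$ in $\PG$ is
the pushout
\[
\Coker(f)=D\amalg_C\widehat C .
\]
When $f$ is a cofibration, we also write $D/C=D\amalg_C0$ for the strict
quotient.
\end{defn}

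Proposition~\ref{prop:pushouts} has the following immediate consequence.

\begin{cor}\label{cor:coker}
For every $f\colon C\to D$ in $\PG$, the sequence $KC\to KD\to K\Coker(f)$ is a
cofiber sequence. If $f$ is a cofibration, so is $KC\to KD\to K(D/C)$.
\end{cor}

\begin{cor}\label{cor:post}
Suppose that $KC$ is a stable $n$-type, with $1\le n<\infty$. Let $C\to C'$ be a
trivial cofibration with fibrant target in the model structure for stable
$(n-1)$-types. Then $K$ carries $C\to C'\to C'/C$ to the Postnikov sequence
\[
KC\longrightarrow\tau_{\le n-1}KC\xrightarrow{\ k\ }\Sigma^{n+1}H(K_nC).
\]
\end{cor}

\begin{proof}
This model structure is a left Bousfield localization of the one for connective
spectra. Its fibrant objects are local for the $K_{\le n-1}$-equivalences, so
$KC'$ is a stable $(n-1)$-type by Theorem~\ref{thm:equiv}. Thus $KC\to KC'$ is
the Postnikov section. The map from $KC'$ to the cofiber is by definition the
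Postnikov invariant, and Corollary~\ref{cor:coker} identifies that cofiber.
\end{proof}

For a Picard groupoid $C$ and $n=1$, the groupoid $C'/C$ thus models the same
spectrum as the bigroupoid used in \cite{JO}.

\section{Permutative categories and other operads}\label{sec:cat}

Write $N$ for the nerve and $c$ for its left adjoint. In Thomason's model
structure on $\Cat$ \cite{Tho80,Cis}, a functor $f$ is a weak equivalence if
$Nf$ is one, and a fibration if $\Ex^2Nf$ is a Kan fibration. The structure is
proper. Its generating cofibrations and generating trivial cofibrations are
obtained by applying $c\Sd^2$ to the boundary inclusions and the horn
inclusions. Weak equivalences are closed under filtered colimits.

\begin{thm}\label{thm:operad}
Let $\sO$ be a reduced $\Sigma$-free operad in $\Cat$. The category of
$\sO$-algebras has a right proper combinatorial model structure whose weak
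equivalences and fibrations are those of the underlying categories. The functor
$\Ex^2N$ is a right Quillen equivalence to $N\sO$-algebras in simplicial sets.
\end{thm}

Recall that an $\sO$-algebra $A$ has an \emph{enveloping operad} $\sO_A$,
natural in $A$ \cite{BM}. It satisfies $\sO_A(0)=A$, and its algebras are the
$\sO$-algebras under $A$. Write $\sO X$ for the free $\sO$-algebra on a category
$X$. Then
\begin{equation}\label{eq:env}
A\amalg\sO X\cong\coprod_k\sO_A(k)\times_{\Sigma_k}X^k .
\end{equation}

\begin{prop}\label{prop:cell}
Let $\sO$ be reduced and $\Sigma$-free. Let $Y\to Z$ be the result of applying
$c\Sd^2$ to a boundary inclusion or a horn inclusion. Given an $\sO$-algebra $A$
and a functor $f\colon Y\to A$, put $A[Z]=A\amalg_{\sO Y}\sO Z$.
\begin{enumerate}
\item For a horn inclusion, $A\to A[Z]$ is a weak equivalence.
\item If $A\to A'$ induces weak equivalences $\sO_A(k)\to\sO_{A'}(k)$ for all
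  $k\ge0$, then $A[Z]\to A'[Z]$ is a weak equivalence.
\end{enumerate}
\end{prop}

Section~\ref{sec:proof} contains the proof. We first deduce the two theorems of
this section.

\begin{proof}[Proof of Theorem~\ref{thm:operad}]
The category of $\sO$-algebras is locally finitely presentable, and its filtered
colimits are formed in $\Cat$. By Proposition~\ref{prop:cell}(i), every
transfinite composite of pushouts of free maps on generating trivial
cofibrations is a weak equivalence. Kan's transfer theorem
\cite[Theorem 11.3.2]{Hir} therefore gives the model structure. Right properness
is inherited from $\Cat$.

The functors $N$ and $\Ex$ preserve products. So $\Ex^2NA$ is an $N\sO$-algebra
through the map $N\sO\to\Ex^2N\sO$, and $NA\to\Ex^2NA$ is a natural weak
equivalence of $N\sO$-algebras. The functor $\Ex^2N$ preserves limits and
filtered colimits, so it has a left adjoint. It preserves fibrations and weak
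equivalences, which on both sides are defined on underlying objects. Hence it is
right Quillen.

Fiedorowicz, Stelzer and Vogt \cite{FSV} prove that, for a $\Sigma$-free operad
$\sO$, the classifying space functor is an equivalence from $\sO$-algebras in
$\Cat$ to $B\sO$-algebras in spaces after weak equivalences are inverted.
Geometric realization identifies the homotopy categories of simplicial and
topological algebras. So the derived functor of $\Ex^2N$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:permcat}
For $0\le n\le\infty$, the category $\PC$ has a left proper combinatorial model
structure with the cofibrations of Theorem~\ref{thm:operad} and with the
$K_{\le n}$-equivalences as weak equivalences. The $n$-truncation of $K$
identifies its underlying $\infty$-category with that of stable $n$-types.
\end{thm}

\begin{proof}
Permutative categories are the algebras over the categorical Barratt--Eccles
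operad $\sO$, so Theorem~\ref{thm:operad} applies. We show that this model
structure is left proper.

Take $X$ in \eqref{eq:env} to be a set with $k$ elements. Then $\sO_A(k)$ is the
summand of $A\amalg\sO X$ in which each element of $X$ occurs exactly once. By
Lemma~\ref{lem:coprod}, this summand is naturally equivalent to
$A\times\sO(k)$. Hence every weak equivalence $A\to A'$ satisfies the hypothesis
of Proposition~\ref{prop:cell}(ii). Left properness follows by passing to
transfinite composites and retracts.

Since $N\sO$ is a $\Sigma$-free $E_\infty$ operad, its simplicial algebras
present $\CMon$ \cite{PS}. So the classifying space functor identifies the
underlying $\infty$-category of $\PC$ with $\CMon$. Stable $n$-types form an
accessible localization of $\CMon$, whose local equivalences are the
$K_{\le n}$-equivalences. Choose a set of maps in $\PC$ that generates this
localization. The left Bousfield localization at this set exists and is left
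proper and combinatorial \cite{Bar}. It has the stated properties.
\end{proof}

\section{Proof of Proposition~\ref{prop:cell}}\label{sec:proof}

We describe $A[Z]$ explicitly, and then filter it by the number of new
generators that occur in an object. For a single generator the description is
Thomason's formula for a pushout along a Dwyer map \cite{Tho80}.

Let $D$ be the poset of nonempty faces of the simplex $\Delta^r$, and let
$D_0\subset D$ consist of the faces in the given boundary or horn. Then $Z$ is
the poset of nonempty chains in $D$, ordered by inclusion, and $Y$ consists of
the chains contained in $D_0$. Put $V=Z\setminus Y$, and let $W$ be the set of
chains that meet $D_0$. Both $V$ and $W$ are upward closed. For $w\in W$, the
chain $\rho w=w\cap D_0$ is the greatest element of $Y$ below $w$.

Put $\sQ=\sO_A$. The terminal $\sO$-algebra is $\sO(0)$, which is also initial,
so its enveloping operad is $\sO$. The map $A\to\sO(0)$ therefore gives a map of
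operads $\sQ\to\sO$. In particular, $\sQ$ is $\Sigma$-free.

We index the operations of $\sQ$ by finite sets. Let $\theta\in\sQ(S)$ and
$v\colon S\to V$, and let $T\subset S$ satisfy $v(S\setminus T)\subset W$. We
write $\theta|_T\in\sQ(T)$ for the result of substituting
$f(\rho v_s)\in\sQ(0)$ in each input $s\notin T$.

\begin{defn}
The category $B$ has as objects the triples $(S,\theta,v)$, where $S$ is a
finite set, $\theta$ is an object of $\sQ(S)$, and $v\colon S\to V$. We identify
triples that are related by a bijection of indexing sets. Such a bijection is
unique, because $\sQ$ is $\Sigma$-free.

A morphism $(S,\theta,v)\to(S',\theta',v')$ consists of the following.
\begin{enumerate}
\item An injection, which we write as $S\subset S'$, such that $v_s\le v'_s$ for
  $s\in S$ and $v'_s\in W$ for $s\in S'\setminus S$.
\item A morphism $\alpha\colon\theta\to\theta'|_S$ in $\sQ(S)$.
\end{enumerate}
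To compose with a second morphism $\alpha'\colon\theta'\to\theta''|_{S'}$,
substitute the morphisms $f(\rho v'_s\le\rho v''_s)$ in the inputs
$s\in S'\setminus S$ of $\alpha'$. This gives a morphism
$\theta'|_S\to\theta''|_S$, which we compose with $\alpha$. Associativity
follows from functoriality of the composition in $\sQ$.
\end{defn}

\begin{lem}
There is an isomorphism $B\cong A[Z]$, under which $A$ is the full subcategory
of triples with $S=\emptyset$.
\end{lem}

\begin{proof}
Composition in $\sQ$ and disjoint union of indexing sets make $B$ a
$\sQ$-algebra. Define $g\colon Z\to B$ by sending $y\in Y$ to $f(y)$ and
$v\in V$ to $(\{*\},1,v)$. A relation $y\le v$ goes to the morphism given by
$f(y\le\rho v)$, and a relation in $V$ goes to the morphism given by the
identity of $1\in\sQ(\{*\})$. This functor extends $f$.

Let $C$ be a $\sQ$-algebra, and let $h\colon Z\to C$ extend the composite
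$Y\to A\to C$. Define $\bar h(S,\theta,v)=\theta((hv_s)_{s\in S})$. On a
morphism, define $\bar h$ to be the composite
\[
\theta\bigl((hv_s)_{s\in S}\bigr)\xrightarrow{\ \alpha\ }
\theta'\bigl((hv_s)_{s\in S},(h\rho v'_s)_{s\notin S}\bigr)\longrightarrow
\theta'\bigl((hv'_s)_{s\in S'}\bigr).
\]
The second arrow is induced by the relations $v_s\le v'_s$ and
$\rho v'_s\le v'_s$. The action maps of $C$ are functors and $Z$ is a poset, so
$\bar h$ respects composition. It is a map of $\sQ$-algebras by associativity of
the action, and $\bar hg=h$.

For $C=B$ and $h=g$, these formulas give the identity of $B$. Thus every object
and morphism of $B$ is built from the image of $g$ by the action of $\sQ$ and by
composition. Hence $\bar h$ is unique, and $B$ has the universal property of
$A[Z]$.
\end{proof}

Let $B_{\le k}$ and $B_k$ be the full subcategories of $B$ where $|S|\le k$ and
$|S|=k$. Thus $B_{\le0}=A$ and $B_k=\sQ(k)\times_{\Sigma_k}V^k$. For $k\ge1$,
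let $U_k\subset V^k$ consist of the tuples with at least one entry in $W$. Put
\[
B'_k=\sQ(k)\times_{\Sigma_k}U_k\subset B_k ,
\]
and let $E_k$ be the full subcategory of $B$ on the objects of $B_{\le k-1}$ and
$B'_k$.

\begin{lem}\label{lem:filtration}
For $k\ge1$, the inclusion $B_{\le k-1}\to E_k$ is a weak equivalence, and
\[
NB_{\le k}=NE_k\amalg_{NB'_k}NB_k .
\]
\end{lem}

\begin{proof}
Any morphism of $B_{\le k}$ with source in $E_k$ has its target in $E_k$, and
the same holds for $B_k$. So a simplex of $NB_{\le k}$ lies in whichever of
these two subcategories contains its first vertex. Their intersection is $B'_k$.
This proves the pushout formula.

For the first assertion, Quillen's Theorem A \cite{Qui} reduces us to showing
that the comma category $B_{\le k-1}/q$ is contractible for each object $q$ of
$E_k$. If $q$ lies in $B_{\le k-1}$, this category has a terminal object.

Otherwise $q=(S,\theta,v)$ lies in $B'_k$. Let $\mathscr T$ be the poset of
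proper subsets $T\subset S$ with $v(S\setminus T)\subset W$. It has the least
element $\{s:v_s\notin W\}$, so it is contractible. Taking the image of the
underlying injection defines a functor $B_{\le k-1}/q\to\mathscr T$. For
$T\in\mathscr T$, the identity of $\theta|_T$ defines a morphism
\[
(T,\theta|_T,v|_T)\to q ,
\]
and every morphism to $q$ with image contained in $T$ factors uniquely through
it. Hence the functor to $\mathscr T$ has a right adjoint, and $B_{\le k-1}/q$
is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
The nerve commutes with quotients by group actions that are free on objects. So
$NB'_k\to NB_k$ is the inclusion
\begin{equation}\label{eq:layer}
N\sQ(k)\times_{\Sigma_k}NU_k\longrightarrow N\sQ(k)\times_{\Sigma_k}(NV)^k ,
\end{equation}
and both quotients are homotopy orbits.

Under the hypothesis of (ii), the map $A\to A'$ induces weak equivalences on the
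source and target of \eqref{eq:layer}. Lemma~\ref{lem:filtration}, the gluing
lemma and induction show that it induces a weak equivalence on each $B_{\le k}$.
Taking the union over $k$ proves (ii).

For (i), we first show that $V$ and $V\cap W$ are contractible. For a horn, the
poset $D\setminus D_0$ consists of one face of codimension one and the top face
$\top$. The order-preserving map $\sigma\mapsto\sigma\setminus D_0$ lies below
the identity of $V$. It deforms $V$ onto the poset of nonempty chains in
$D\setminus D_0$, which has a greatest element. On $V\cap W$, the natural
inclusions
\[
\sigma\ \subset\ \sigma\cup\{\top\}\ \supset\ \rho\sigma\cup\{\top\}
\]
give a deformation onto a copy of $Y$. The nerve of $Y$ is a subdivided horn, so
it is contractible.

Thus $N(V\cap W)\to NV$ is a trivial cofibration of simplicial sets. Since $W$
is upward closed, the inclusion $NU_k\to(NV)^k$ is its $k$-fold pushout product,
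and so is a trivial cofibration too. Hence \eqref{eq:layer} is a trivial
cofibration. By Lemma~\ref{lem:filtration}, each inclusion
$B_{\le k-1}\to B_{\le k}$ is a weak equivalence, and therefore so is $A\to B$.
\end{proof}

\end{document}
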